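\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cj}[1]{\overline{#1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title[The inviscid limit for asymptotically isothermal gases]
{A short proof of the inviscid limit\\ for asymptotically isothermal gases}
\author{Claude}
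\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schrecker and Schulz showed that, for asymptotically isothermal pressure laws, solutions of the one-dimensional, isentropic Navier--Stokes equations converge to a relative finite-energy entropy solution of the Euler equations as the viscosity vanishes. We give a short, self-contained proof of this theorem. A maximum principle expresses the entropy kernel through two probability densities, from which the entropy estimates are read off. The Young measure is then reduced by testing the commutation relation with a wave packet and its complex conjugate. Both steps rest on one linear ordinary differential equation. No expansion of the kernel, special function or fractional derivative is used.
\end{abstract}

\maketitle

\section{Introduction}

Consider a barotropic gas on the line, with density $\rho\ge0$, velocity $u$, momentum $m=\rho u$ and pressure $p(\rho)$. Without viscosity it obeys the Euler equations
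\begin{equation}\label{eq:euler}
\left\{\begin{aligned}
&\rho_t+m_x=0,\\
&m_t+\Big(\frac{m^2}{\rho}+p(\rho)\Big)_x=0,
\end{aligned}\right.
\end{equation}
for $(t,x)\in\R^2_+=(0,\infty)\times\R$. With viscosity $\eps>0$ it obeys the Navier--Stokes equations
\begin{equation}\label{eq:ns}
\left\{\begin{aligned}
&\rho^\eps_t+(\rho^\eps u^\eps)_x=0,\\
&(\rho^\eps u^\eps)_t+\big(\rho^\eps(u^\eps)^2+p(\rho^\eps)\big)_x=\eps u^\eps_{xx}.
\end{aligned}\right.
\end{equation}
We study the limit $\eps\to0$ for the following class of gases, introduced in \cite{SS2}.

\begin{defn}\label{def:pressure}
A pressure law $p\in C^1([0,\infty))\cap C^4((0,\infty))$ is \emph{asymptotically isothermal} if:
\begin{enumerate}
\item $p>0$, $p'>0$ and $2p'+\rho p''>0$ on $(0,\infty)$;
\item for some $\gamma\in(1,3)$ and $\kappa_1>0$ we have $p=\kappa_1\rho^\gamma(1+P(\rho))$, where $P^{(j)}=O(\rho^{2\theta-j})$ as $\rho\to0$ for $0\le j\le4$, and $\theta=\frac{\gamma-1}2$;
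\item for some $\alpha,\kappa_2>0$ we have $(p/\rho-\kappa_2)^{(j)}=O(\rho^{-\alpha-j})$ as $\rho\to\infty$ for $0\le j\le 4$.
\end{enumerate}
\end{defn}

Compensated compactness was first applied to \eqref{eq:euler} by DiPerna \cite{DiPerna}. The theory of bounded solutions for $\gamma$-law gases was completed by Ding, Chen and Luo \cite{DCL}, Lions, Perthame and Tadmor \cite{LPT}, and Lions, Perthame and Souganidis \cite{LPS}. Chen and LeFloch \cite{CL,CL2} extended it to general pressure laws. LeFloch and Westdickenberg \cite{LW} replaced the uniform bound by a bound on the energy, and in that setting Chen and Perepelitsa \cite{CP} justified the limit from \eqref{eq:ns} to \eqref{eq:euler} for $\gamma$-law gases. Schrecker and Schulz then treated pressures that are linear at high density \cite{SS1} and, finally, those of Definition \ref{def:pressure} \cite{SS2}. Pressures with polytropic growth at high density are treated by Chen, Huang, Li, Wang and Wang \cite{CHLWW}, whose framework is the one used in the recent work \cite{CCCY}.

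To state the result, fix end states $(\rho_\pm,u_\pm)$ with $\rho_\pm>0$, and smooth monotone functions $(\bar\rho,\bar u)(x)$ equal to $(\rho_\pm,u_\pm)$ for $\pm x\ge L_0$. The mechanical energy is $\eta^*=\frac12\rho u^2+\Pi(\rho)$, where $\Pi=\rho e$ and $e(\rho)=\int_0^\rho p(y)y^{-2}\,dy$. The relative energy and its integral are
\[
\cE=\tfrac12\rho(u-\bar u)^2+e^*(\rho,\bar\rho),\qquad E[\rho,u]=\int_\R\cE\,dx,
\]
where $e^*(\rho,\bar\rho)=\Pi(\rho)-\Pi(\bar\rho)-\Pi'(\bar\rho)(\rho-\bar\rho)$. The \emph{entropy kernel} $\chi(\rho,u-s)$ and the \emph{entropy flux kernel} $\sigma(\rho,u,s)=u\chi(\rho,u-s)+h(\rho,u-s)$ are defined by
\begin{equation}\label{eq:kernels}
\left\{\begin{aligned}
&\chi_{\rho\rho}-\frac{p'}{\rho^2}\chi_{uu}=0, &&\chi|_{\rho=0}=0,\quad \chi_\rho|_{\rho=0}=\delta_{u=0},\\
&h_{\rho\rho}-\frac{p'}{\rho^2}h_{uu}=\frac{p''}{\rho}\chi_u,\quad &&h|_{\rho=0}=0,\quad h_\rho|_{\rho=0}=0.
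\end{aligned}\right.
\end{equation}
A function $\psi(s)$ generates the entropy pair $\eta^\psi=\int\chi\psi\,ds$, $q^\psi=\int\sigma\psi\,ds$.

\begin{defn}\label{def:solution}
Let $E[\rho_0,u_0]\le E_0<\infty$. A locally integrable pair $(\rho,m)=(\rho,\rho u)$ with $\rho\ge0$ is a \emph{relative finite-energy entropy solution} of \eqref{eq:euler} with data $(\rho_0,\rho_0u_0)$ if:
\begin{enumerate}
\item $E[\rho,u](t)\le M(E_0,t)$ for almost every $t$, where $M(E_0,\cdot)$ is continuous and increasing;
\item it solves the Cauchy problem for \eqref{eq:euler} in the sense of distributions;
\item there is a Radon measure $\mu$ on $\R^2_+\times\R$, bounded on $(0,T)\times\R\times\R$ for each $T$, with $\mu(\mathcal O\times\R)\le0$ for all open $\mathcal O\subset\R^2_+$, such that in distributions
\begin{equation}\label{eq:kinetic}
\partial_t\chi(\rho,u-s)+\partial_x\sigma(\rho,u,s)=\partial_s^2\mu .
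\end{equation}
\end{enumerate}
\end{defn}

\begin{thm}[Schrecker--Schulz \cite{SS2}]\label{thm:main}
Let $p$ be asymptotically isothermal, and let $(\rho_0,u_0)$ be locally integrable, with $\rho_0\ge0$ and $E[\rho_0,u_0]\le E_0<\infty$. There are a sequence $\eps\to0$ and smooth data with $(\rho_0^\eps,\rho_0^\eps u_0^\eps)\to(\rho_0,\rho_0u_0)$ in $L^1_{loc}$ for which the solutions of \eqref{eq:ns} satisfy $(\rho^\eps,\rho^\eps u^\eps)\to(\rho,\rho u)$ almost everywhere. The limit is a relative finite-energy entropy solution of \eqref{eq:euler} with data $(\rho_0,\rho_0u_0)$. The convergence also holds in $L^{r_1}_{loc}\times L^{r_2}_{loc}$ for $1\le r_1<2$ and $1\le r_2<3/2$.
\end{thm}

\begin{remark}
Definition \ref{def:solution} fixes the reading of two phrases in \cite{SS2}, in accordance with the proof given there. First, that paper writes $(\rho,u)\in L^1_{loc}$, but the object it constructs is $(\rho,m)$. We set $u=0$ on the vacuum and assert no integrability of $u$ without the weight $\rho$. Second, it calls $\mu$ bounded, while its dissipation estimates hold on finite time intervals. This restriction is natural, since a single shock dissipates energy at a constant rate. When the two end states agree, our bound on $\mu$ is independent of $T$.
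\end{remark}

The proof in \cite{SS2} has two long parts. The first compares $\chi$ at high density with an isothermal kernel built from Bessel functions, and estimates the difference derivative by derivative. The second starts from the expansions of $\chi$ and $\sigma$ in \cite{CL,CL2}, computes their fractional derivatives, and tracks cancellations between products of singular distributions; \cite{SS1,CHLWW} reduce the Young measure in the same way. We replace these parts by three observations.

\begin{enumerate}
\item We have $\chi=\frac\rho2(a+b)$ and $h=\frac\rho2\sqrt{p'}\,(a-b)$, where $a$ and $b$ solve a first-order system. Genuine nonlinearity says exactly that the coupling coefficient of this system is positive. Hence $a$ and $b$ are probability densities, and the entropies and their derivatives are averages of $\psi$ and its derivatives.
\item An entropy whose frequencies lie in $[N,2N]$ concentrates at the two ends of the support of the kernel. In the commutation relations for this entropy, its conjugate and $\chi$, one term has a sign as $N\to\infty$. The other tends to zero by the Cauchy--Schwarz inequality, so no cancellation between terms is needed.
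\item Each commutation relation that we use contains an entropy without low frequencies. Such an entropy grows only like $\sqrt\rho$, up to a logarithm, so the classical div--curl lemma suffices.
\end{enumerate}

Several ideas are borrowed. The scheme of uniform estimates is that of \cite{CP}, where the estimate on the density gradient goes back to Kanel' \cite{Kanel}; we write it with the effective velocity, as in \cite{BD}. Combining the relations for three entropies, in order to show that the average of $\chi$ vanishes at the Riemann invariants of the support, is the strategy of \cite{LPS,CL}. High-frequency entropies originate with Lax \cite{Lax} and DiPerna \cite{DiPerna}. The Fourier transform in $u$ and the positivity of $\chi$ appear in \cite{CL}. The system for $(a,b)$ is that of the telegraph process \cite{Kac} with a variable switching rate, and positive representations for the associated Sturm--Liouville equation are classical, \textit{cf.}~\cite{Trimeche}. We use none of these works as a black box. Beyond textbook analysis, we quote only the well-posedness of \eqref{eq:ns} for fixed $\eps$, the existence of Young measures, and the div--curl lemma.

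Section \ref{sec:quantities} records the properties of the pressure that we need. The kernels are constructed in Section \ref{sec:kernels} and the entropy pairs are bounded in Section \ref{sec:pairs}. Section \ref{sec:uniform} contains the estimates on the viscous solutions, and Section \ref{sec:packets} the analysis of wave packets. In Section \ref{sec:young} we reduce the Young measure and prove Theorem \ref{thm:main}.

\section{Quantities associated with the pressure}\label{sec:quantities}

The letter $M$ denotes a positive constant, independent of $\eps$ and of the frequency, and $y\asymp z$ means $y/M\le z\le My$. Set
\[
c=\sqrt{p'},\qquad k=\int_0^\rho\frac{c(y)}y\,dy,\qquad A=\rho c,\qquad \ell=\frac{1+\theta}{2\theta}>1 .
\]
We use $k$ in place of $\rho$ as an independent variable, so that $\partial_k=(\rho/c)\partial_\rho$. Primes on $A$ and $\beta$ denote derivatives in $k$, where
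\[
\beta=\frac{A'}{2A}=\frac{2p'+\rho p''}{4c^3}>0 .
\]
In particular $A$ increases from $A(0)=0$. Note also that $A\,dk=dp$ and $dk/A=d\rho/\rho^2$.

\begin{lemma}\label{lem:pressure}
The map $\rho\mapsto k$ is a bijection of $[0,\infty)$, and $c\le M$, $p\le MA$. Moreover:
\begin{enumerate}
\item[(i)] $\rho\asymp k^{2\ell-1}$ and $A\asymp k^{2\ell}$ for $k\le1$, while $A\asymp p\asymp\rho$ and $k\asymp e\asymp\log(2+\rho)$ for $k\ge1$;
\item[(ii)] $\beta\le M(1+1/k)$, $|\beta'|\le Mk^{-2}$ and $|(k\beta)'|\le M$ for all $k>0$, and $k\beta\to\ell$ as $k\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near the vacuum, let $O_1$ stand for any function $y$ with $|y|+|\rho y_\rho|\le M\rho^{2\theta}$. With $c_0^2=\gamma\kappa_1$,
\[
c=c_0\rho^\theta(1+O_1),\qquad k=\frac{c_0}\theta\rho^\theta(1+O_1),\qquad 2p'+\rho p''=(\gamma+1)c_0^2\rho^{2\theta}(1+O_1).
\]
Hence $k\beta=\ell+O_1$, so $(k\beta)'=O(k)$ and $\beta'=((k\beta)'-\beta)/k=O(k^{-2})$. At infinity, $p'-\kappa_2$, $\rho p''$ and $\rho^2p'''$ are $O(\rho^{-\alpha})$. Thus $k=\sqrt{\kappa_2}\log\rho+O(1)$, $e=\kappa_2\log\rho+O(1)$, $\beta=O(1)$, and $\beta'=O(\rho^{-\alpha})$ decays exponentially in $k$. On compact subsets of $(0,\infty)$ the bounds hold by continuity.
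\end{proof}

The difference $\eta^*-\cE$ is affine in $(\rho,m)$ with bounded coefficients, and $\eta^*$ grows superlinearly. Therefore, uniformly in $x$,
\begin{equation}\label{eq:coercive}
1+\cE\asymp1+\eta^*,\qquad \rho+|m|+p\le M(1+\cE).
\end{equation}

\section{Construction of the kernels}\label{sec:kernels}

\subsection{An ordinary differential equation}
Our basic object is the solution $F(k,\xi)=f+ig$ of
\begin{equation}\label{eq:F}
F_k=i\xi F-\beta(F-\cj F),\qquad F(0,\xi)=1\qquad(\xi\in\R).
\end{equation}
In real form this reads $f_k=-\xi g$, $(Ag)_k=\xi Af$. It is solved by
\begin{equation}\label{eq:series}
f=\sum_{n\ge0}(-1)^nf_n\xi^{2n},\quad g=\sum_{n\ge0}(-1)^ng_n\xi^{2n+1},\qquad
f_0=1,\quad g_n=\frac1A\int_0^kAf_n,\quad f_{n+1}=\int_0^kg_n .
\end{equation}
Since $A$ increases, $0\le f_n\le k^{2n}/(2n)!$ and $0\le g_n\le k^{2n+1}/(2n+1)!$. So $f$ and $g$ are entire in $\xi$, and $f\ge2-\cosh1>\frac25$ for $k|\xi|\le1$. Both $\xi F_\xi$ and $kF_k$ tend to zero as $k\to0$. We also note that $g_0=p/A$, $f_1=e$ and $F(k,-\xi)=\cj{F(k,\xi)}$. Finally, $(|F|^2)_k=-4\beta g^2$, so that $|F|\le1$.

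The next lemma contains everything we need about high frequencies. For a $\gamma$-law gas, the function $G$ below depends only on $k\xi$, and $r=0$.

\begin{lemma}\label{lem:G}
There is $\xi_0\ge1$ such that, for $\xi\ge\xi_0$, the function $G=\xi^\ell\sqrt A\,F$ has the following properties.
\begin{enumerate}
\item[(i)] $|G|\le M$ for all $k>0$, and $|G|\ge1/M$ for $k\ge1/\xi$.
\item[(ii)] We have
\begin{equation}\label{eq:Gxi}
G_\xi=ikG+\xi^{-1}\big(k\beta\,\cj G+r\big),
\end{equation}
where $|r(k,\xi)|\le Mk$, and $r(k,\xi)\to0$ as $\xi\to\infty$ for each fixed $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:F}, $G$ solves
\begin{equation}\label{eq:Y}
Y_k=i\xi Y+\beta\cj Y .
\end{equation}
For any solution of \eqref{eq:Y}, $(|Y|^2)_k=2\beta\re Y^2$ and $(\im Y^2)_k=2\xi\re Y^2$. Hence
\[
L=|Y|^2-\frac\beta\xi\im Y^2\qquad\text{satisfies}\qquad L_k=-\frac{\beta'}\xi\im Y^2 .
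\]
Choose $\xi_0$ so that $\beta\le\xi/2$ whenever $\xi\ge\xi_0$ and $k\ge\xi_0/\xi$. In that range $L\asymp|Y|^2$, and $\xi^{-1}\int_{\xi_0/\xi}^\infty|\beta'|\le M$. On $[1/\xi,\xi_0/\xi]$ we have instead $\int\beta\le M$. Gr\"onwall's lemma, applied to $L$ and to $|Y|^2$ respectively, gives
\begin{equation}\label{eq:stable}
|Y(k_1)|\le M|Y(k_2)|\qquad\text{for all }k_1,k_2\ge1/\xi .
\end{equation}
For $k\le1/\xi$ we have $|F|\asymp1$, so $|G|\asymp(k\xi)^\ell$. Together with \eqref{eq:stable}, this proves (i).

(ii) Put $r=\xi G_\xi-kG_k$. Then \eqref{eq:Gxi} follows from \eqref{eq:Y}. Differentiating \eqref{eq:Y} in $\xi$ and in $k$ gives
\begin{equation}\label{eq:r}
r_k=i\xi r+\beta\cj r-(k\beta)'\,\cj G .
\end{equation}
The function $\tilde r=\xi^{-\ell}A^{-1/2}r=\xi F_\xi-kF_k+(\ell-k\beta)F$ tends to zero as $k\to0$. It solves the equation in \eqref{eq:F} with the bounded source $-(k\beta)'\cj F$, so $(|\tilde r|^2)_k\le M|\tilde r|$ and $|\tilde r|\le Mk$. This gives $|r|\le Mk$ for $k\le1/\xi$. Duhamel's formula and \eqref{eq:stable} extend the bound to all $k$.

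Now fix $0<k_0<k_1$, and let $Z=\ee^{-i\xi k}r$ and $Z_0=\ee^{-i\xi k}G$. By \eqref{eq:Y} and \eqref{eq:r}, both are bounded and Lipschitz on $[k_0,k_1]$, uniformly in $\xi$, and
\[
Z(k_1)-Z(k_0)=\int_{k_0}^{k_1}\ee^{-2i\xi k}\big(\beta\cj Z-(k\beta)'\,\cj{Z_0}\big)\,dk .
\]
The bracket stays in a compact subset of $C([k_0,k_1])$, so the integral tends to zero by the Riemann--Lebesgue lemma. Thus $\limsup_{\xi\to\infty}|r(k_1,\xi)|\le Mk_0$, and $k_0$ is arbitrary.
\end{proof}

\subsection{Two probability densities}
For $|\xi|\ge\xi_0$, Lemma \ref{lem:G} gives $|F|\le\min\{1,M|\xi|^{-\ell}A^{-1/2}\}$. Since $\ell>1$, it follows that $\int|F|\,d\xi\le M(1+1/k)$, and that
\[
a(k,u)=\frac1{2\pi}\int_\R F(k,\xi)\ee^{i\xi u}\,d\xi,\qquad b(k,u)=a(k,-u)
\]
are real, continuous on $\{k>0\}$, and bounded by $M(1+1/k)$. Write $a^\psi=a*\psi$ and $b^\psi=b*\psi$ for convolutions in $u$. If $\psi(s)=\int\widehat\psi(\xi)\ee^{i\xi s}d\xi$ belongs to the Schwartz class $\cS$, then
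\begin{equation}\label{eq:fourier}
a^\psi=\int\widehat\psi\,F\,\ee^{i\xi u}\,d\xi,\qquad b^\psi=\int\widehat\psi\,\cj F\,\ee^{i\xi u}\,d\xi .
\end{equation}
By \eqref{eq:F}, these functions are continuous up to $k=0$, where they equal $\psi$, and
\begin{equation}\label{eq:telegraph}
(\partial_k-\partial_u)a^\psi=\beta(b^\psi-a^\psi),\qquad(\partial_k+\partial_u)b^\psi=\beta(a^\psi-b^\psi).
\end{equation}

\begin{prop}\label{prop:ab}
Let $k>0$.
\begin{enumerate}
\item[(i)] $a(k,\cdot)$ and $b(k,\cdot)$ are probability densities that vanish for $|u|\ge k$.
\item[(ii)] $a+b>0$ for $|u|<k$.
\item[(iii)] $b=(u+k)\tilde b$, where $\tilde b$ is continuous in $u$, vanishes for $|u|\ge k$, and is bounded by $M(1+1/k)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Integrating \eqref{eq:telegraph} along characteristics gives, for $0\le k_0<k$,
\begin{equation}\label{eq:char}
\begin{aligned}
(\sqrt A\,a^\psi)(k,u)&=(\sqrt A\,a^\psi)(k_0,u+k-k_0)+\int_{k_0}^k(\sqrt A)'(y)\,b^\psi(y,u+k-y)\,dy,\\
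(\sqrt A\,b^\psi)(k,u)&=(\sqrt A\,b^\psi)(k_0,u-k+k_0)+\int_{k_0}^k(\sqrt A)'(y)\,a^\psi(y,u-k+y)\,dy .
\end{aligned}
\end{equation}

(i) Take $\psi$ real and $k_0=0$. Then each of $a^\psi$, $b^\psi$ is an average of the other, with a positive weight, over a segment reaching $\{k=0\}$. Consider their joint minimum on the triangle with vertex $(k,u)$ and base $\{0\}\times[u-k,u+k]$. If one of them attains it above the base, the other attains it along such a segment, and hence on the base. The same holds for the maximum. So $a^\psi(k,u)$ and $b^\psi(k,u)$ lie between the minimum and the maximum of $\psi$ on $[u-k,u+k]$. As $\psi$ is arbitrary, (i) follows.

(ii) Letting $\psi$ tend to a Dirac mass, we see that $a$ and $b$ satisfy \eqref{eq:char} when $k_0>0$. If $a=b=0$ at $(k,u)$, then both vanish on the two backward characteristics from that point. Repeating the argument, they vanish on the whole triangle below it. If $|u|<k$, this triangle contains $\{y\}\times[-y,y]$ for small $y>0$, which contradicts (i).

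(iii) For $-k<u\le0$, take $k_0=(k-u)/2\ge k/2$ in the second line of \eqref{eq:char}. The first term on the right vanishes by (i). Since $(\sqrt A)'=\beta\sqrt A$ and $A$ increases,
\[
0\le b(k,u)\le\frac{u+k}2\max_{k_0\le y\le k}\beta(y)\,a(y,u-k+y).
\]
The maximum is at most $M(1+1/k)^2$, and it tends to $\beta(k)a(k,-k)=0$ as $u\to-k$. For $u\ge0$ we simply have $\tilde b\le b/k$.
\end{proof}

By (i), $a^\psi$ and $b^\psi$ are defined, and solve \eqref{eq:telegraph}, for every smooth $\psi$. The functions
\[
\phi=\phi^\psi=\tfrac12(a^\psi+b^\psi),\qquad\omega=\omega^\psi=\tfrac12(a^\psi-b^\psi)
\]
therefore satisfy
\begin{equation}\label{eq:phiomega}
\phi_k=\omega_u,\qquad(A\omega)_k=A\phi_u .
\end{equation}
In the variable $\rho$, with $H=A\omega$, this says $\rho^2\phi_\rho=H_u$ and $H_\rho=p'\phi_u$. Hence $(\rho\phi,H)$ solves the two equations in \eqref{eq:kernels}. As $\rho\to0$, the functions $\rho\phi$, $H$, $H_\rho$ tend to zero and $(\rho\phi)_\rho=\phi+c\,\omega_u\to\psi$. Solutions of \eqref{eq:kernels} are unique: after a Fourier transform in $u$, this is Gr\"onwall's lemma, because $p'/\rho$ is integrable at zero. We conclude that
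\begin{equation}\label{eq:chi}
\chi=\frac\rho2(a+b),\qquad h=\frac A2(a-b),
\end{equation}
and that
\begin{equation}\label{eq:etaq}
\eta^\psi=\rho\phi,\qquad q^\psi=\rho u\phi+A\omega=\frac\rho2\big((u+c)a^\psi+(u-c)b^\psi\big).
\end{equation}

\section{Bounds on entropy pairs}\label{sec:pairs}

Let $\cS_0$ be the space of $\psi\in\cS$ such that $\widehat\psi=0$ on $[-\xi_0,\xi_0]$. Generating functions may be complex-valued.

\begin{lemma}\label{lem:pairs}
\begin{enumerate}
\item[(i)] For smooth $\psi$, with suprema taken over $[u-k,u+k]$,
\[
|\phi_u|\le\sup|\psi'|,\qquad|\phi_{uu}|,\,|\omega_{uu}|\le\sup|\psi''|,\qquad|\omega|\le M\sup|\psi'| .
\]
\item[(ii)] For $\psi\in\cS$, \ $|\eta^\psi|+|q^\psi|\le M_\psi\,\rho(1+k)\le M_\psi(1+\rho)^{9/8}$.
\item[(iii)] For $\psi\in\cS_0$, \ $|\eta^\psi|+|q^\psi|\le M_\psi(1+k)(1+\sqrt\rho)\le M_\psi(1+\rho)^{5/8}$.
\end{enumerate}
The constants $M_\psi$ are bounded by a Schwartz seminorm of $\psi$.
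\end{lemma}

\begin{proof}
Derivatives in $u$ fall on $\psi$, so Proposition \ref{prop:ab}(i) gives the first three bounds in (i). For the last, $|\omega|=A^{-1}|\int_0^kA\phi_u|\le(p/A)\sup|\psi'|$. Part (ii) follows from \eqref{eq:etaq}, since $|u|\le k+|s|$ on the support of $a(k,u-s)$ and $b(k,u-s)$. For (iii), Lemma \ref{lem:G} gives $|F|+|F_\xi|\le M(1+k)A^{-1/2}$ when $|\xi|\ge\xi_0$. One integration by parts in \eqref{eq:fourier} then bounds $(1+|u|)(|a^\psi|+|b^\psi|)$ by $M_\psi(1+k)A^{-1/2}$. It remains to note that $\rho A^{-1/2}\le M(1+\sqrt\rho)$.
\end{proof}

To control the velocity, we use a variant of the generating function $s|s|$ of \cite{LPT,CP}. Fix $S\ge\sup c+\sup(|\bar u|+k(\bar\rho))+1$, and a smooth $\psi_\sharp$ that vanishes on $[-S,S]$ and equals $s|s|$ for $|s|\ge2S$.

\begin{lemma}\label{lem:special}
The pair $(\eta^\sharp,q^\sharp)$ generated by $\psi_\sharp$ satisfies $|\eta^\sharp|\le M\cE$ and $q^\sharp\ge\frac18\rho|u|^3-M(1+\rho^2)$.
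\end{lemma}

\begin{proof}
The even density $\frac12(a+b)$ has second moment $-f_{\xi\xi}(k,0)=2e$, so $s^2$ generates $2\eta^*$. Since $|\psi_\sharp|\le Ms^2$ and $\chi\ge0$, we get $|\eta^\sharp|\le M\eta^*\le M(1+\cE)$. Now $\eta^\sharp=0$ where $|u|+k\le S$, and $\cE\ge1/M$ elsewhere. This proves the first bound.

If $|u|\ge2k+4S$, then $u\pm c$ and all $s\in[u-k,u+k]$ have the sign of $u$ and modulus at least $|u|/2\geq 2S$. So \eqref{eq:etaq} gives $q^\sharp\ge\frac18\rho|u|^3$. Otherwise, $|q^\sharp|+\rho|u|^3\le M\rho(1+k)^3\le M(1+\rho^2)$.
\end{proof}

\section{Uniform estimates and compactness of the entropy dissipation}\label{sec:uniform}

\begin{defn}\label{def:admissible}
A sequence of smooth data $(\rho_0^\eps,u_0^\eps)$, $\eps\to0$, is \emph{admissible} if each term has positive density and equals $(\bar\rho,\bar u)$ outside a compact set, and if, for some $E_1$ independent of $\eps$,
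\[
E[\rho_0^\eps,u_0^\eps]+\eps^2\int_\R\frac{|\rho^\eps_{0,x}|^2}{(\rho_0^\eps)^3}\,dx\le E_1 .
\]
\end{defn}

As in \cite{SS2}, we take the viscous solutions from Hoff's theorem \cite{Hoff} and standard parabolic regularity. For such data, \eqref{eq:ns} has a unique global classical solution. For each $T$, its density is bounded above and away from zero on $[0,T]\times\R$, and $(\rho^\eps-\bar\rho,u^\eps-\bar u)\in C([0,T];H^2)$, $u^\eps-\bar u\in L^2(0,T;H^3)$. These bounds depend on $\eps$ and serve only to justify the computations below.

We drop the superscript $\eps$ in this section and write $D=\partial_t+u\partial_x$. Then \eqref{eq:ns} gives $Dk=-cu_x$ and $\rho Du=-Ak_x+\eps u_{xx}$. By \eqref{eq:phiomega}, $\rho D\phi=-(A\omega)_x+\eps\phi_uu_{xx}$, that is,
\begin{equation}\label{eq:balance}
\eta^\psi_t+q^\psi_x=\eps(\phi_uu_x)_x-\eps\big(\phi_{uu}u_x^2+\omega_{uu}u_xk_x\big).
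\end{equation}

\begin{prop}[Uniform estimates]\label{prop:uniform}
For admissible data and all small $\eps$,
\begin{equation}\label{eq:energy}
E[\rho,u](t)+\eps\int_0^t\!\!\int_\R(u_x^2+k_x^2)\,dx\,d\tau\le M(1+E_1)\ee^{Mt}.
\end{equation}
Moreover, for every $T>0$ and every compact interval $K$,
\begin{equation}\label{eq:higher}
\int_0^T\!\!\int_K\big(\rho^2+\rho|u|^3\big)\,dx\,dt\le M(E_1,T,K).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: energy.} For any function $v$, let $\cE_v=\frac12\rho(v-\bar u)^2+e^*(\rho,\bar\rho)$. With $\bar p=p(\bar\rho)$, the continuity equation gives
\begin{gather*}
\partial_t\cE_v+\partial_x\big(u\cE_v+(u-\bar u)(p-\bar p)\big)=(v-\bar u)(\rho Dv+p_x)-(v-u)p_x+\mathcal R_v,\\
\mathcal R_v=-\big(\rho u(v-\bar u)+p-\bar p\big)\bar u_x+\big(\bar u-\rho u/\bar\rho\big)\bar p_x .
\end{gather*}
The remainder is supported in $|x|\le L_0$, and $|\mathcal R_v|\le M(1+\cE_u+\cE_v)$ by \eqref{eq:coercive}. We use this identity twice. For $v=u$, we have $\rho Dv+p_x=\eps u_{xx}$. For $v=u+\eps\rho_x/\rho^2$, the relation $\rho D(\rho_x/\rho^2)=-u_{xx}$ gives $\rho Dv+p_x=0$, and $(v-u)p_x=\eps k_x^2$. Adding the two, with $v$ now the second choice,
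\[
\frac d{dt}\int(\cE_u+\cE_v)\,dx+\eps\int\big(\tfrac12u_x^2+k_x^2\big)\,dx\le M\Big(1+\int(\cE_u+\cE_v)\,dx\Big).
\]
Initially the integral of $\cE_u+\cE_v$ is at most $3E_1$, so \eqref{eq:energy} follows. If $(\bar\rho,\bar u)$ is constant, the right-hand side above may be replaced by zero.

From now on $M$ may depend on $E_1$, $T$ and $K$. By \eqref{eq:coercive}, the integral of $\rho+|m|+\rho u^2+p$ over any fixed bounded interval is bounded for $t\le T$.

\emph{Step 2: density.} Take $\zeta\in C_c^\infty(\R)$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$, and let $\Theta=\zeta\int_{-\infty}^x\zeta\rho\,dy$. The functions $\Theta$, $\Theta_x-\zeta^2\rho$ and $\Theta_t+\zeta^2m$ are uniformly bounded and supported in $\supp\zeta$. Test the momentum equation with $\Theta$. The terms $\zeta^2m^2$ cancel, leaving
\[
\int_0^T\!\!\int\zeta^2\rho p\le M+\eps\int_0^T\!\!\int\zeta^2\rho|u_x|\le M+\eps\int_0^T\!\!\int\zeta^2\rho^2 .
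\]
Since $\rho^2\le M(1+\rho p)$, the last term is absorbed for small $\eps$. This bounds the integral of $\rho^2$.

\emph{Step 3: velocity.} The set where $\rho\le\frac12\min\bar\rho$ has measure at most $M$, by \eqref{eq:energy}. So there is a fixed bounded interval $J\supset K$ with $\int_J\rho\,dx\ge1$ for all $t\le T$. At each time some point of $J$ then has $u^2\le\int_J\rho u^2\,dx\le M$. Hence $\sup_Ju^2\le M(1+\int u_x^2\,dx)$, and $\eps\int_0^T\!\int_Ku^2\le M$.

Now take $\psi=\psi_\sharp$ in \eqref{eq:balance} and integrate over $(0,T)\times(-\infty,x)$. There is no contribution from $-\infty$, because $\phi$ and $\omega$ vanish near the end states. As $\psi_\sharp''$ is bounded, Lemmas \ref{lem:pairs}(i) and \ref{lem:special} and estimate \eqref{eq:energy} give
\[
\int_0^Tq^\sharp(t,x)\,dt\le M+M\eps\int_0^T(1+|u|+k)|u_x|(t,x)\,dt .
\]
The integral of the right-hand side over $x\in K$ is bounded, by the Cauchy--Schwarz inequality and $k^2\le M(1+\rho)$. Lemma \ref{lem:special} and Step 2 complete the proof.
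\end{proof}

\begin{prop}[Compactness]\label{prop:compact}
Let $\Omega$ be a disc with closure in $\R^2_+$. The sequence $\eta^\psi_t+q^\psi_x$ is precompact in $W^{-1,3/2}(\Omega)$ if $\psi\in\cS$, and in $W^{-1,3}(\Omega)$ if $\psi\in\cS_0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:pairs}(i) and \eqref{eq:energy}, the first term on the right of \eqref{eq:balance} tends to zero in $H^{-1}$. The second is bounded in $L^1(\Omega)$, which embeds compactly in $W^{-1,3/2}(\Omega)$. If $\psi\in\cS_0$, the sequence is also bounded in $W^{-1,16/5}(\Omega)$, by Lemma \ref{lem:pairs}(iii) and \eqref{eq:higher}. Since $3<16/5$, interpolation gives the second claim.
\end{proof}

\section{Entropies of high frequency}\label{sec:packets}

For a real function $j\in C_c^\infty((1,2))$ and $N\ge\xi_0$, define the wave packets
\[
V_N^j(k,u)=\int j(\xi/N)\,G\,\ee^{i\xi u}\,d\xi,\qquad
W_N^j(k,u)=\int j(\xi/N)\,\cj G\,\ee^{i\xi u}\,d\xi=\cj{V_N^j(k,-u)} .
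\]
We fix one $j\not\equiv0$ and omit it from the notation. If $\psi_N\in\cS_0$ is given by $\widehat{\psi_N}=\xi^\ell j(\xi/N)$, then by \eqref{eq:fourier}
\begin{equation}\label{eq:VW}
V_N=\sqrt A\,a^{\psi_N},\qquad W_N=\sqrt A\,b^{\psi_N}.
\end{equation}
Norms in this section are taken in $u$, with $k>0$ fixed.

\begin{lemma}\label{lem:packets}
Let $Q_N=V_N\cj{W_N}$. Then the following hold.
\begin{enumerate}
\item[(i)] $\|V_N\|_2=\|W_N\|_2\le MN^{1/2}$ and $\|Q_N\|_1\le M(1+1/k)$.
\item[(ii)] The quantity $N^{1/2}\|bV_N\|_2=N^{1/2}\|aW_N\|_2$ is at most $M(1+k)(1+1/k)^2$, and tends to zero as $N\to\infty$.
\item[(iii)] For every bounded continuous function $X\ge0$,
\[
\liminf_{N\to\infty}\int X(u)\im Q_N(k,u)\,du\ge M^{-1}\beta(k)\big(X(k)+X(-k)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The $L^2$ bound in (i) is Plancherel's theorem and Lemma \ref{lem:G}(i). Let $j_1(y)=j(y)/y$. Integrating by parts in $\xi$ and using \eqref{eq:Gxi}, we obtain the identity on which the rest of the proof depends:
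\begin{equation}\label{eq:key}
(u+k)V_N=\frac iN\Big(V_N^{j'}+k\beta\,W_N^{j_1}+R_N\Big),\qquad R_N=\int j_1(\xi/N)\,r\,\ee^{i\xi u}\,d\xi .
\end{equation}
By Lemma \ref{lem:G}(ii), $\|R_N\|_2\le MkN^{1/2}$ and $\|R_N\|_2=o(N^{1/2})$. Therefore
\begin{equation}\label{eq:local}
\|(u+k)V_N\|_2=\|(u-k)W_N\|_2\le M(1+k)N^{-1/2},
\end{equation}
and the same is true with $j'$ or $j_1$ in place of $j$. Writing $2k=(u+k)-(u-k)$, we deduce that
\begin{equation}\label{eq:product}
\|Q_N\|_1+\|V_N^{j'}\cj{W_N}\|_1\le M(1+1/k),\qquad\|(u^2-k^2)Q_N\|_1\le M(1+k)^2/N .
\end{equation}
This completes (i).

(ii) The two norms agree by reflection. By Proposition \ref{prop:ab}(iii), $bV_N=\tilde b\,(u+k)V_N$, so the bound follows from \eqref{eq:local}. Since $\tilde b$ is bounded, continuous and zero at $u=\pm k$, for every $\delta>0$ we have $|\tilde b|\le\delta+M_\delta|u\pm k|$ with either sign. By \eqref{eq:local}, $\|\tilde bV_N^{j'}\|_2$ and $\|\tilde bW_N^{j_1}\|_2$ are then $o(N^{1/2})$. Multiplying \eqref{eq:key} by $\tilde b$ gives $\|bV_N\|_2=o(N^{-1/2})$.

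(iii) The function $Q_N(u)=V_N(u)V_N(-u)$ is even, so $k\int Q_N\,du=\int(u+k)V_N\cj{W_N}\,du$. Insert \eqref{eq:key}. The first term contributes $O(1/N)$ by \eqref{eq:product}, and the third contributes $o(1)$. Plancherel's theorem evaluates the second, and we find
\[
\int Q_N\,du=2\pi i\,\beta\int j(\xi/N)^2\,|G(k,\xi)|^2\,\frac{d\xi}\xi+o(1).
\]
For $N\ge1/k$, the integral on the right is at least $1/M$ by Lemma \ref{lem:G}(i). Finally, let $X_e$ be the even part of $X$. Then $|X_e(u)-X_e(k)|\le\delta+M_\delta|u^2-k^2|$ for every $\delta>0$, so \eqref{eq:product} yields
\[
\int XQ_N\,du=\int X_eQ_N\,du=X_e(k)\int Q_N\,du+o(1).\qedhere
\]
\end{proof}

\section{Reduction of the Young measure and proof of the main theorem}\label{sec:young}

We work with the states $U=(\rho,m)$ in the closed half-plane $\{\rho\ge0\}$. All entropies, fluxes and kernels are set to zero on $\{\rho=0\}$. For $\psi\in\cS$, the functions $\eta^\psi$ and $q^\psi$ are then continuous in $U$, by Lemma \ref{lem:pairs}(ii). We use two standard results.

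\smallskip
\emph{Young measures} \cite{Ball}. A sequence $U^\eps$ bounded in $L^1_{loc}$ has a subsequence generating probability measures $\nu_{t,x}$; write $\av{B}=\int B\,d\nu_{t,x}$. If $B$ is continuous and $B(U^\eps)$ is locally equi-integrable, then $B(U^\eps)\rightharpoonup\av B$ in $L^1_{loc}$. If $B\ge0$ is lower semicontinuous, then $\int_\Omega\av B\le\liminf\int_\Omega B(U^\eps)$ for bounded open $\Omega$. If almost every $\nu_{t,x}$ is a Dirac mass, the subsequence converges locally in measure.

\smallskip
\emph{The div--curl lemma} \cite{Murat,Tartar}. Let $(\eta_1^\eps,q_1^\eps)\rightharpoonup(\eta_1,q_1)$ in $L^{3/2}(\Omega)$ and $(\eta_2^\eps,q_2^\eps)\rightharpoonup(\eta_2,q_2)$ in $L^3(\Omega)$. Suppose that $\partial_t\eta^\eps_i+\partial_xq^\eps_i$ is precompact in $W^{-1,3/2}(\Omega)$ for $i=1$, and in $W^{-1,3}(\Omega)$ for $i=2$. Then $\eta_1^\eps q_2^\eps-\eta_2^\eps q_1^\eps\to\eta_1q_2-\eta_2q_1$ in distributions.

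\begin{prop}\label{prop:tartar}
Let $\nu_{t,x}$ be generated by solutions of \eqref{eq:ns} with admissible data. For almost every $(t,x)$, the measure $\nu_{t,x}$ is concentrated on $\{\rho>0\}\cup\{(0,0)\}$, satisfies $\av{\rho^2}<\infty$, and
\begin{equation}\label{eq:tartar}
\av{\eta^{\psi_1}q^{\psi_2}-\eta^{\psi_2}q^{\psi_1}}=\av{\eta^{\psi_1}}\av{q^{\psi_2}}-\av{\eta^{\psi_2}}\av{q^{\psi_1}}\qquad\text{for all }\psi_1\in\cS,\ \psi_2\in\cS_0 .
\end{equation}
\end{prop}

\begin{proof}
The first two assertions follow from Proposition \ref{prop:uniform}, applied to $\rho^2$ and to the lower semicontinuous extension of $m^2/\rho$, which is infinite on $\{\rho=0,\ m\ne0\}$. By Lemma \ref{lem:pairs} and \eqref{eq:higher}, the two entropy pairs are locally bounded in $L^{16/9}$ and $L^{16/5}$, and their products in $L^{8/7}$. Proposition \ref{prop:compact} and the div--curl lemma give \eqref{eq:tartar} almost everywhere, for $\psi_1$, $\psi_2$ in countable dense subsets of $\cS$, $\cS_0$. Both sides are continuous in $(\psi_1,\psi_2)$, by Lemma \ref{lem:pairs}.
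\end{proof}

\begin{thm}\label{thm:reduction}
A probability measure $\nu$ with the three properties in Proposition \ref{prop:tartar} is a Dirac mass.
\end{thm}

\begin{proof}
Write $\chi(s)$ and $\sigma(s)$ for the kernels as functions of $U$. By \eqref{eq:chi} and Lemma \ref{lem:pressure},
\[
0\le\chi(s)\le M\rho(1+1/k)\le M(1+\rho),\qquad|\sigma(s)|\le(|s|+k+c)\chi(s).
\]
So $X(s)=\av{\chi(s)}$ is nonnegative, bounded and continuous. For a pair $(\eta,q)$ generated by an element of $\cS_0$, we have
\begin{equation}\label{eq:tartar2}
\av{\chi(s)q-\sigma(s)\eta}=X(s)\av q-\av{\sigma(s)}\av\eta\qquad\text{for all }s\in\R .
\end{equation}
Indeed, both sides are continuous in $s$ by dominated convergence, and \eqref{eq:tartar} says that they agree when tested against $\psi_1\in C_c^\infty$. Let $\Sigma=\supp\nu\cap\{\rho>0\}$. If $\Sigma$ is empty, then $\nu=\delta_{(0,0)}$, so assume that it is not.

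\emph{Step 1: $X(u\pm k)=0$ on $\Sigma$.} Let $(\eta_N,q_N)$ be generated by $\psi_N(\cdot-s)$, and put $D_N=\chi(s)q_N-\sigma(s)\eta_N$. By \eqref{eq:chi}, \eqref{eq:etaq} and \eqref{eq:VW},
\[
\eta_N=\frac\rho{2\sqrt A}(V_N+W_N),\qquad D_N=\frac{\rho\sqrt A}2(bV_N-aW_N),\qquad\im(\cj{\eta_N}\,q_N)=\frac\rho2\im Q_N,
\]
with the right-hand sides evaluated at $(k,u-s)$. The relation \eqref{eq:tartar} for $\psi_N(\cdot-s)$ and its conjugate reads $\av{\im(\cj{\eta_N}\,q_N)}=\im(\cj{\av{\eta_N}}\av{q_N})$. Multiply \eqref{eq:tartar2} for $(\eta_N,q_N)$ by $\cj{\av{\eta_N}}$ and take imaginary parts. The term containing $\av{\sigma(s)}$ is real and drops out, so
\[
X(s)\av{\rho\im Q_N}=2\im\big(\cj{\av{\eta_N}}\av{D_N}\big).
\]
Integrating in $s$, and using the inequalities of Cauchy--Schwarz and Minkowski, we obtain
\begin{equation}\label{eq:main}
\Big\langle\rho\int X(u-y)\im Q_N(k,y)\,dy\Big\rangle\le2\,\big\langle N^{-1/2}\|\eta_N\|_{L^2_s}\big\rangle\,\big\langle N^{1/2}\|D_N\|_{L^2_s}\big\rangle .
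\end{equation}

We let $N\to\infty$ with the help of Lemma \ref{lem:packets}. The first average on the right is at most $M\av{\rho A^{-1/2}}<\infty$. The integrand of the second tends to zero pointwise, and it is bounded by
\[
M\rho\sqrt A\,(1+k)(1+1/k)^2\le M(1+\rho^2).
\]
Here we used Lemma \ref{lem:pressure}: the left-hand side is $O(k^{3\ell-3})$ at the vacuum and $O(\rho^{3/2}\log\rho)$ at infinity. So the right-hand side of \eqref{eq:main} tends to zero. The integrand on the left is bounded in modulus by $M(1+\rho)\sup X$. Fatou's lemma and Lemma \ref{lem:packets}(iii) therefore give
\[
\int_{\{\rho>0\}}\rho\beta\,\big(X(u+k)+X(u-k)\big)\,d\nu\le0 .
\]
Since $\beta>0$, and $X$ is continuous and nonnegative, the claim follows.

\emph{Step 2: conclusion.} For $U\in\Sigma$, let $I(U)=(u-k,u+k)$. By Proposition \ref{prop:ab}(ii), $X>0$ on $I(U)$. By Step 1, $I(U)$ is thus a connected component of $\{X>0\}$. An interval determines its state, so distinct points of $\Sigma$ have disjoint intervals.

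Fix $U_0\in\Sigma$. For $s\in I(U_0)$, the kernels $\chi(s)$ and $\sigma(s)$ vanish at every other point of $\supp\nu$. Since $X(s)>0$, the mass $\nu_0=\nu(\{U_0\})$ is positive. After division by $\nu_0$, \eqref{eq:tartar2} becomes
\[
\chi(s)|_{U_0}\,\big(q(U_0)-\av q\big)=\sigma(s)|_{U_0}\,\big(\eta(U_0)-\av\eta\big)\qquad\text{for }s\in I(U_0).
\]
The two kernels are linearly independent functions of $s$. Indeed, $\chi$ is even and positive on $(-k,k)$, while $h$ is odd and not identically zero, because $g_0>0$ in \eqref{eq:series}. Hence
\begin{equation}\label{eq:mean}
\av{\eta^\psi}=\eta^\psi(U_0)\qquad\text{for all }\psi\in\cS_0\text{ and all }U_0\in\Sigma .
\end{equation}
Now $\eta^\psi(U)=\int\widehat\psi\,\Phi_U\,d\xi$, where $\Phi_U(\xi)=\rho f(k,\xi)\ee^{i\xi u}=\rho+im\xi+O(\xi^2)$ is entire. By \eqref{eq:mean}, the functions $\Phi_{U}$, $U\in\Sigma$, agree for large $\xi$, hence everywhere. So $\Sigma=\{U_0\}$. Then \eqref{eq:mean} reads $\nu_0\eta^\psi(U_0)=\eta^\psi(U_0)$. As $\Phi_{U_0}$ cannot vanish on a half-line, $\nu_0=1$.
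\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the data.} Let $U_0=(\rho_0,\rho_0u_0)$ and $\bar U=(\bar\rho,\bar\rho\bar u)$. By \eqref{eq:coercive}, $U_0\in L^1_{loc}$. For $n\ge L_0+1$, take $(1-\frac1n)U_0+\frac1n\bar U$ on $[-n,n]$ and $\bar U$ elsewhere, and mollify at scale $1/n$. The result is smooth, has positive density, equals $\bar U$ for $|x|\ge n+1$, and tends to $U_0$ in $L^1_{loc}$.

The function $\cE=\cE(U;x)$ is convex in $U$ and vanishes at $\bar U(x)$, so the energy before mollification is at most $E_0$. By \eqref{eq:coercive}, $\cE(U;x)\le M(1+\cE(U;y))$ for all $x,y$. Also $\cE(U;x)=\cE(U;y)$ if $|x|\ge L_0+1$ and $|x-y|\le1$. By Jensen's inequality, the energy after mollification is at most $M(1+E_0)$. We assign to the $n$th datum a viscosity $\eps_n\le1/n$, decreasing in $n$ and so small that $\eps_n^2\int|\rho_x|^2\rho^{-3}\,dx\le1$. This gives an admissible sequence with $E_1\le M(1+E_0)$.

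\emph{Step 2: the limit.} By Proposition \ref{prop:tartar} and Theorem \ref{thm:reduction}, a subsequence of $(\rho^\eps,\rho^\eps u^\eps)$ converges almost everywhere to a pair $(\rho,m)$, with $m=0$ where $\rho=0$. By \eqref{eq:higher} and H\"older's inequality, $\rho^\eps$, $\rho^\eps u^\eps$ and $\rho^\eps(u^\eps)^2$ are bounded in $L^2$, $L^{3/2}$ and $L^{6/5}$ on compact subsets of $[0,\infty)\times\R$. This gives the stated convergence in $L^{r_1}_{loc}\times L^{r_2}_{loc}$, and the convergence of $p(\rho^\eps)$ in $L^1_{loc}$. The term $\rho^\eps(u^\eps)^2$ converges pointwise on $\{\rho>0\}$. On a bounded subset $Z$ of $\{\rho=0\}$,
\[
\int_Z\rho^\eps(u^\eps)^2\le\Big(\int_Z\rho^\eps|u^\eps|^3\Big)^{2/3}\Big(\int_Z\rho^\eps\Big)^{1/3}\to0 .
\]
So $\rho^\eps(u^\eps)^2\to\rho u^2$ in $L^1_{loc}$. As $\eps u^\eps_x\to0$ in $L^2((0,T)\times\R)$, we may pass to the limit in the weak form of \eqref{eq:ns}, initial data included. Fatou's lemma and \eqref{eq:energy} give $E[\rho,u](t)\le M(1+E_0)\ee^{Mt}$ for almost every $t$.

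\emph{Step 3: the kinetic equation.} With $k^\eps=k(\rho^\eps)$, and with $a$, $b$ evaluated at $(k^\eps,u^\eps-s)$, set
\[
\mu^\eps=-\frac\eps2\Big((u^\eps_x)^2\,(a+b)+u^\eps_xk^\eps_x\,(a-b)\Big).
\]
Since $a$ and $b$ are probability densities, \eqref{eq:energy} bounds $\mu^\eps$ in $L^1((0,T)\times\R\times\R)$ for every $T$. Along a further subsequence, $\mu^\eps$ converges weakly-star to a measure $\mu$ with the same bounds. For $\psi\in C_c^\infty(\R)$, the identity \eqref{eq:balance} says that
\[
\eta^\psi(U^\eps)_t+q^\psi(U^\eps)_x=\eps(\phi_uu^\eps_x)_x+\int\psi''\mu^\eps\,ds .
\]
The pair on the left converges in $L^1_{loc}$ by Lemma \ref{lem:pairs}(ii), and the first term on the right tends to zero in distributions. This proves \eqref{eq:kinetic}.

For the sign, take $\vartheta\in C_c^\infty(\R)$ with $0\le\vartheta\le1$ and $\vartheta(0)=1$, and let $\vartheta_n(s)=\vartheta(s/n)$. Then $\phi^{\vartheta_n}\ge0$, and $|\omega^{\vartheta_n}|\le M/n$ by Lemma \ref{lem:pairs}(i). For $0\le\varphi\in C_c(\R^2_+)$, it follows that
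\[
\iiint\varphi\,\vartheta_n\,\mu^\eps\,ds\,dx\,dt=-\eps\iint\varphi\,\big((u^\eps_x)^2\phi^{\vartheta_n}+u^\eps_xk^\eps_x\,\omega^{\vartheta_n}\big)\,dx\,dt\le\frac{M_\varphi}n .
\]
Letting $\eps\to0$ and then $n\to\infty$ gives $\int\varphi\,d\mu\le0$. So the projection of $\mu$ onto $\R^2_+$ is a nonpositive measure, and all parts of Definition \ref{def:solution} hold.
\end{proof}

\end{document}
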